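\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dif}[1]{[\![#1]\!]}

\title{Compressible extended magnetohydrodynamics without viscosity:\\ a sharp criterion for well-posedness and the two-fluid singular limit}
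\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional compressible equations of extended magnetohydrodynamics, which add the Hall effect and electron inertia to ideal magnetohydrodynamics. Their local well-posedness was known only after adding a bulk viscosity. We prove that the equations without any dissipation are well-posed in Sobolev spaces for data of arbitrary size whose current is subsonic, in the sense that $d_e|\curl B|<\rho\sqrt{p'(\rho)}$. If the reverse strict inequality holds at a single point, generic data launch no solution of the same regularity. The existence time is uniform as the two skin depths vanish at fixed ratio. Solutions are constructed as singular limits of the two-fluid Euler--Maxwell system, by means of space-time energy estimates. A weighted form of the same estimates justifies the model as the limit of that system for infinite speed of light.
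\end{abstract}

\section{Introduction}

\subsection{Presentation}

This work concerns the initial-value problem for the compressible equations of extended magnetohydrodynamics (XMHD),
\begin{equation}\label{XMHD}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\\
&\partial_tv+(v\cdot\nabla)v+\tfrac1\rho\nabla p(\rho)+d_e^2(w\cdot\nabla)w=w\times B,\qquad w:=\tfrac1\rho\curl B,\\
&\partial_tB+\curl E_{\rm O}=0,\qquad \dv B=0,\\
&E_{\rm O}+v\times B=d_i\,w\times B+d_e^2\big(\partial_tw+(v\cdot\nabla)w+(w\cdot\nabla)v-d_i(w\cdot\nabla)w\big).
\end{aligned}\right.
\end{equation}
Here the density $\rho>0$, the velocity $v$ and the magnetic field $B$ depend on $(t,x)\in\RR\times\RR^3$, and $d_e>0$, $d_i\geq0$ are the normalized electron and ion skin depths. The last line is the generalized Ohm's law. We have left out the electron pressure, which for barotropic fluids contributes a gradient and does not act on $B$. The model goes back to L\"ust~\cite{Lust} and is widely used in the study of collisionless reconnection. It reduces to Hall magnetohydrodynamics when $d_e=0$ and to ideal magnetohydrodynamics when $d_e=d_i=0$.

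System~\eqref{XMHD} has nonlinear terms of high order and no dissipation, and to our knowledge its local well-posedness has remained open. Besse and Cheverry~\cite{BC1} solved the incompressible case. In the compressible case they add a bulk viscosity $\nu d_e^2\nabla(\dv v)$, obtain an existence time proportional to $\nu$, and remark that this term seems necessary. We show that the answer for $\nu=0$ is decided by a pointwise comparison between $d_e|w|$ and the sound speed.

We approach the problem through the two-fluid Euler--Maxwell system. For $a\in\{+,-\}$ (ions and electrons), with charges $q_\pm=\pm1$ and masses $m_\pm$, it reads
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\partial_tn_a+\dv(n_au_a)=0,\\
&m_a(\partial_t+u_a\cdot\nabla)u_a+\nabla h_a(n_a)=\tfrac{q_a}\eps(E+u_a\times B)+r_a,\\
&\gamma^2\partial_tE-\curl B=-\tfrac1\eps(n_+u_+-n_-u_-),\qquad \gamma^2\dv E=\tfrac1\eps(n_+-n_-),\\
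&\partial_tB+\curl E=0,\qquad\dv B=0.
\end{aligned}\right.
\end{equation}
The parameter $\eps$ measures the skin depths and $1/\gamma$ is the speed of light. The force $r=(r_+,r_-)$ is a tool for the proofs and vanishes unless stated otherwise.

For $\gamma=0$, system~\eqref{EM} is equivalent to~\eqref{XMHD}. For $\gamma>0$ it is symmetric hyperbolic. It is thus a hyperbolization of a dispersive system, with two independent stiff parameters and a fast frequency that depends on the unknown. Duch\^ene, Duran and Msheik~\cite{DDM} recently showed how to control singular limits of this kind through weighted energies in time and space. We adapt their strategy to~\eqref{EM}, and use it to construct the solutions of the limit system.

\subsection{Outline}

The results are stated in Section~\ref{S.results} and compared with the literature in Section~\ref{S.discussion}. Section~\ref{S.scale} gives two formal computations that explain our assumptions. Section~\ref{S.hyper} relates the two systems and introduces the weighted bounds that we propagate. The central stability estimate is proved in Section~\ref{S.stability}. We deduce well-posedness in Section~\ref{S.WP} and the two-fluid limit in Section~\ref{S.limit}. Section~\ref{S.ill}, on supersonic currents, can be read independently. Appendix~\ref{S.tools} contains the commutator and composition estimates, and Appendix~\ref{S.notations} our notations.

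\subsection{Main results}\label{S.results}

We make the following hypotheses throughout.
\begin{itemize}
\item[(H1)] The pressures $p_\pm\in C^\infty((0,\infty))$ satisfy $p_\pm'>0$, and $p=p_++p_-$. The enthalpies are defined by $h_a'(n)=p_a'(n)/n$ and $h_a(1)=0$. The sound speeds are $c:=\sqrt{p'}$ and $c_a:=\sqrt{p_a'/m_a}$.
\item[(H2)] The masses $m_+\geq m_->0$ are fixed with $m_++m_-=1$, and
\[d_e=\eps\sqrt{m_+m_-},\qquad d_i=\eps(m_+-m_-),\qquad 0<\eps\leq1.\]
\end{itemize}
Every pair $d_e>0$, $d_i\geq0$ has this form with $\eps=(d_i^2+4d_e^2)^{1/2}$, and $\eps\leq1$ can be arranged by a dilation of $(t,x)$. Fixing the masses amounts to fixing $d_i/d_e$.

We write $V=(\rho,v,B)$ and fix a constant state $V_\infty=(1,0,B_\infty)$, where $B_\infty$ may vanish. For $k\in\NN$, let $X^k$ be the space of triples with $\dv B=0$ and finite norm
\[\|(\rho,v,B)\|_{X^k}^2:=\|(\rho,v,B)\|_{H^k}^2+\eps^2\|\curl B\|_{H^k}^2 .\]
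An \emph{$X^k$-solution} on an interval $I$ is a solution to~\eqref{XMHD} such that $V-V_\infty\in L^\infty(I;X^k)$, $\partial_tV\in L^\infty(I;X^{k-1})$ and $\inf\rho>0$. For $k\geq3$ we set $k':=\max(3,k-1)$.

\begin{Theorem}[Well-posedness]\label{T.WP}
Let $K\geq2$ and $C_0>0$. There exists $T>0$, independent of $\eps\in(0,1]$, with the following property. Let $k\geq3$ be an integer, and let $V_0\in V_\infty+X^k$ satisfy $\|V_0-V_\infty\|_{X^3}\leq C_0$ and
\begin{equation}\label{subsonic}
\rho_0\geq\tfrac1K,\qquad d_e|\curl B_0|\leq\big(1-\tfrac1K\big)\rho_0\,c(\rho_0)\qquad\text{on }\RR^3.
\end{equation}
Then~\eqref{XMHD} has a unique $X^k$-solution on $[-T,T]$ with $V|_{t=0}=V_0$. It belongs to $V_\infty+C([-T,T];X^k)$ and satisfies
\begin{equation}\label{tame}
\|V-V_\infty\|_{L^\infty X^k}+\|\partial_tV\|_{L^\infty X^{k-1}}\leq C\,\|V_0-V_\infty\|_{X^k},
\end{equation}
where $C$ depends only on $k$, $K$, $C_0$ and an upper bound for $\|V_0-V_\infty\|_{X^{k'}}$. On this set of data, the map $V_0\mapsto V$ is continuous from $X^k$ to $C([-T,T];X^k)$ and Lipschitz from $X^0$ to $C([-T,T];X^0)$.
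\end{Theorem}

Since $\rho_0-1$ and $\curl B_0$ are continuous and vanish at infinity, \eqref{subsonic} holds for some $K$ as soon as $\rho_0>0$ and $d_e|\curl B_0|<\rho_0c(\rho_0)$ everywhere. This threshold cannot be improved.

\begin{Theorem}[Non-existence]\label{T.ill}
Let $\eps\in(0,1]$ and let $k\geq3$ be an integer. Let $(\rho_0,0,B_0)\in V_\infty+X^k$ with $\rho_0>0$, and assume that
\[d_e|\curl B_0|>\rho_0\,c(\rho_0)\quad\text{at some point }x_0\in\RR^3.\]
Then for every $v_0$ outside a meagre subset of $H^k(\RR^3)^3$, there is no $X^k$-solution with data $(\rho_0,v_0,B_0)$ on any interval $[0,T]$, $T>0$.
\end{Theorem}

For fixed data, condition~\eqref{subsonic} always holds when $\eps$ is small. The uniformity in Theorem~\ref{T.WP} then has the following consequence.

\begin{Corollary}[Vanishing skin depths]\label{C.MHD}
Let $V_0\in V_\infty+X^3$ be independent of $\eps$, with $\rho_0>0$. For small $\eps$, the solutions to~\eqref{XMHD} exist on a common time interval. They converge at rate $\cO(\eps)$ in $L^\infty L^2$ to the solution of the ideal system, $d_e=d_i=0$, with data $V_0$.
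\end{Corollary}

We turn to the relation with~\eqref{EM}. We write
\[U=(n_+,n_-,u_+,u_-,\gamma E,B),\qquad U_\infty=(1,1,0,0,0,B_\infty).\]
To a solution $V$ of~\eqref{XMHD} we associate $U^0=(\rho,\rho,u_+^0,u_-^0,\gamma E^0,B)$, where
\begin{equation}\label{dictionary}
u^0_\pm:=v\pm\eps m_\mp w,\qquad E^0:=E_{\rm O}+\eps\nabla\big(m_-h_+(\rho)-m_+h_-(\rho)\big).
\end{equation}
Let $\Omega_K$ be the set of states such that
\begin{equation}\label{Omega}
\tfrac1K\leq n_\pm\leq K,\qquad |u_\pm|,|B|\leq K,\qquad |u_+-u_-|\leq\big(1-\tfrac1K\big)\big(c_+(n_+)+c_-(n_-)\big).
\end{equation}
With $\partial=(\partial_t,\nabla)$, $\ell\in\NN$ and $\delta\in(0,1]$, our weighted space-time norms are
\[|f|_{\ell,\delta}(t):=\sum_{\alpha\in\NN^4,\ |\alpha|\leq\ell}\delta^{|\alpha|}\|\partial^\alpha f(t,\cdot)\|_{L^2}.\]
We call a function \emph{smooth} if it differs from its constant state by an element of $C^\infty_tH^\infty_x$. Initial data for~\eqref{EM} are always assumed to satisfy the two divergence constraints.

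\begin{Theorem}[Convergence]\label{T.limit}
Let $k\geq6$, $K\geq2$ and $C_0,T>0$. There exist $\gamma_0,\eta_0,C>0$, independent of $\eps\in(0,1]$, with the following property. Let $V$ be a smooth solution to~\eqref{XMHD} on $[0,T]$ such that $\|V-V_\infty\|_{L^\infty X^{k+5}}\leq C_0$ and $U^0$ takes its values in $\Omega_K$. Let $0<\gamma\leq\gamma_0$.
\begin{itemize}
\item[(i)] System~\eqref{EM} has a smooth solution $U^\gamma$ on $[0,T]$ with $\sup_{[0,T]}|U^\gamma-U^0|_{k,1}\leq C\gamma^2$.
\item[(ii)] Let $\delta\in(0,1]$. Any smooth solution $U$ to~\eqref{EM} with $|U-U^\gamma|_{3,\delta}(0)\leq\eta_0\delta^{5/2}$ extends to $[0,T]$, and
\[\sup_{[0,T]}|U-U^\gamma|_{3,\delta}\leq C\,|U-U^\gamma|_{3,\delta}(0).\]
\item[(iii)] The assumption in (ii) holds with $\delta=\eps\gamma$ if $\|(U-U^\gamma)(0)\|_{H^3}\leq C^{-1}(\eps\gamma)^{5/2}$.
\end{itemize}
\end{Theorem}

\begin{Remark}[Weights]
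The solutions in (ii) are uniformly Lipschitz, but their derivatives of order $1\leq|\alpha|\leq3$ are only shown to be $\cO(\max(1,\delta^{5/2-|\alpha|}))$ in $L^2$. This is the type of bound introduced in~\cite{DDM}. It leaves room for plasma oscillations of small amplitude whose wavelength is the Debye length $\eps\gamma$.
\end{Remark}

\begin{Remark}[What is not covered]
We do not treat the borderline case $\max\big(d_e|w|/c(\rho)\big)=1$, nor non-integer regularity. Our constants depend on $d_i/d_e$. This is to be expected, since Hall magnetohydrodynamics without resistivity can be ill-posed~\cite{JO}.
\end{Remark}

\subsection{Discussion}\label{S.discussion}

\paragraph{Extended magnetohydrodynamics.}
The closest work is~\cite{BC1}. It proves local well-posedness for $(\rho-1,v,B)\in H^s\times H^s\times H^{s+1}$, $s>5/2$, when $\nu>0$, with no condition on the current. Theorem~\ref{T.ill} shows that a result of this generality is false for $\nu=0$. Theorem~\ref{T.WP} removes the viscosity, in the same spaces with integer $s$, for all subsonic data. The changes of unknowns of~\cite{BC1} become singular as $d_e\to0$, so the uniformity in $\eps$ is also new. The instability behind Theorem~\ref{T.ill} is the two-stream instability of plasma physics~\cite{Buneman}. That a loss of hyperbolicity forces compatibility conditions on the data is a classical principle; see~\cite{Metivier} for nonlinear first-order systems.

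\paragraph{Limits of two-fluid systems.}
Formal derivations of one-fluid models from~\eqref{EM} can be found in~\cite{Lust,Burby,Shen}. Besse and Cheverry~\cite{BC2,BC3} study an incompressible limit of the two-fluid system around a constant density, which leads to incompressible XMHD. Rigorous quasi-neutral limits for compressible flows include~\cite{CG,JLLJ} in the electrostatic case, and~\cite{PL} for a two-fluid Euler--Maxwell system near constant states. We know of no earlier derivation of compressible XMHD. In Theorem~\ref{T.limit}, both the variations of the density and the drift $u_+-u_-$ may be of order one.

\paragraph{Origin of the method.}
From~\cite{DDM}, which builds on~\cite{BK,Schochet}, we take three ideas. A stiff hyperbolic approximation is estimated uniformly in both the relaxation and the dispersion parameters. The energy contains time derivatives, with weights that tolerate a small scale while keeping the Lipschitz norm bounded. Finally, a ``backward'' use of the equations shows that the singular components are small.

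The theorems of~\cite{DDM} do not apply to~\eqref{EM}, because they require a linear stiff term with constant coefficients. We deal with the nonlinear stiff terms through good unknowns, in the spirit of Alinhac~\cite{Alinhac}. The main new ingredient is the energy of Lemma~\ref{L.linear}. As in Ripa's stability criterion~\cite{Ripa}, it is computed in a moving frame where the flow is subsonic. The pointwise version of this energy loses a derivative on perturbations with vorticity. We repair this with a Fourier multiplier that damps the rotational part of the velocity below the skin depth.

\subsection{Small scales and two-stream instability}\label{S.scale}

The two computations below are formal and are not used in the proofs.

Let $\delta=\eps\gamma$ and $J=n(u_+-u_-)$, where $n=n(x)$ is a given density. The stiffest terms of~\eqref{EM} give
\[\delta\,\partial_t(\gamma E)=-J,\qquad \delta\,\partial_tJ=\omega(x)^2\,\gamma E,\qquad\omega^2=n/(m_+m_-).\]
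Solutions oscillate like $\exp(\pm\mathrm{i}\omega(x)t/\delta)$, so each space derivative costs a factor $t/\delta$. This is the small-scale development described in~\cite{DDM}. It explains why our energies contain time derivatives, and why the data in Theorem~\ref{T.limit} are prepared.

Next, freeze the coefficients and neglect the magnetic field. Longitudinal waves with wavenumber $\lambda$, unit direction $\xi$ and phase speed $s$ satisfy
\[(\delta\lambda)^2=\sum_a\frac{n/m_a}{(s-u_a\cdot\xi)^2-c_a^2}.\]
For $\delta=0$, the roots are real and distinct in every direction exactly when $d_e|w|<c$. For $\delta>0$, all four roots are real when the two intervals $(u_a\cdot\xi-c_a,u_a\cdot\xi+c_a)$ overlap. If these intervals are separated, two roots are complex for a range of $\lambda$ of size $1/\delta$. This accounts for the last condition in~\eqref{Omega}, which in general is stronger than~\eqref{subsonic}. However,~\eqref{XMHD} only involves the sum $p_++p_-$. To prove Theorem~\ref{T.WP} we may therefore split $p$ so that the two conditions coincide.

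\section{Hyperbolization and admissible pairs}\label{S.hyper}

The first assertion of the next lemma is the classical origin of the model.

\begin{Lemma}[Two-fluid form]\label{L.twofluid}
The formulas $n_\pm=\rho$ and~\eqref{dictionary} give a bijection between solutions to~\eqref{XMHD} and solutions to~\eqref{EM} with $\gamma=0$. Moreover $c_++c_-\leq c/\sqrt{m_+m_-}$, with equality when
\begin{equation}\label{split}
p_+=m_-\,p,\qquad p_-=m_+\,p.
\end{equation}
\end{Lemma}

\begin{proof}
For $\gamma=0$, the third line of~\eqref{EM} says that $n_+=n_-=:\rho$ and $u_+-u_-=\eps w$. Set $v=m_+u_++m_-u_-$, so that $u_\pm=v\pm\eps m_\mp w$. Since $\dv(\rho w)=0$, each mass equation is equivalent to that of~\eqref{XMHD}. With $D_a=\partial_t+u_a\cdot\nabla$ we have
\begin{align*}
m_+D_+u_++m_-D_-u_-&=\partial_tv+(v\cdot\nabla)v+d_e^2(w\cdot\nabla)w,\\
D_+u_+-D_-u_-&=\eps\big(\partial_tw+(v\cdot\nabla)w+(w\cdot\nabla)v-d_i(w\cdot\nabla)w\big),
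\end{align*}
and $m_-u_++m_+u_-=v-d_iw$. Hence the sum of the two momentum equations is the second equation of~\eqref{XMHD}. Their combination with coefficients $\eps m_-$ and $-\eps m_+$ is Ohm's law. Faraday's law is unchanged, as $E^0-E_{\rm O}$ is a gradient.

By the Cauchy--Schwarz inequality,
\[(c_++c_-)^2\leq(m_+c_+^2+m_-c_-^2)(m_+^{-1}+m_-^{-1})=c^2/(m_+m_-).\]
Equality holds when $m_+c_+=m_-c_-$, which is the case under~\eqref{split}.
\end{proof}

For $\gamma=0$ we write $Z=(\rho,u_+,u_-,B)$ and $Z_\infty=(1,0,0,B_\infty)$. Note that $Z$ does not depend on the splitting of $p$. We have $\rho(u_+-u_-)=\eps\curl B$. By the tame product estimates, $\|V-V_\infty\|_{X^k}$ and $\|Z-Z_\infty\|_{H^k}$ are therefore comparable, with constants depending only on $\inf\rho$ and on either norm with $k=3$. The same relation compares time derivatives, and differences of two solutions in $X^0$ and $L^2$.

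Conversely, a solution with $\gamma=0$ can be lifted to a forced solution with small $\gamma>0$. Let $\bar U$ be equal to $U^0$, except for the ion components
\begin{equation}\label{lift}
\bar n_+:=\rho+\eps\gamma^2\dv E^0,\qquad \bar u_+:=u_+^0-\frac{\eps\gamma^2}{\bar n_+}\big(\partial_tE^0+u_+^0\,\dv E^0\big).
\end{equation}
Then $\bar n_+\bar u_+=\rho u^0_+-\eps\gamma^2\partial_tE^0$, so $\bar U$ satisfies every equation of~\eqref{EM} except the ion momentum equation. We define $\bar r=(\bar r_+,0)$ so that this equation holds too. The corrections in~\eqref{lift} are $\cO(\eps\gamma^2)$, hence $\bar r=\cO(\gamma^2)$. The force $\bar r$ involves at most two derivatives of $E^0$.

We now define the bounds under which two solutions will be compared.

\begin{Definition}[Admissible pairs]\label{D.admissible}
Let $\ell=0$ or $\ell\geq3$, let $\delta\in(0,1]$ and $M\geq1$. The pair $(U,\bar U)$ is \emph{$(\ell,\delta,M)$-admissible} at a given time if, at that time,
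\begin{itemize}
\item[(A1)] $n_\pm,\bar n_\pm\geq1/M$, and $U$, $\partial U$, $\bar U$, $\partial\bar U$ are bounded by $M$ in $L^\infty$;
\item[(A2)] if $\ell\geq3$, then $\delta^{|\alpha|-1}\|\partial^\alpha\bar U\|_{L^\infty}\leq M$ for $1\leq|\alpha|\leq\ell+1$;
\item[(A3)] if $\ell\geq3$, then $|U-\bar U|_{\ell',\delta}\leq M\delta^{5/2}$, where $\ell'=\max(3,\ell-1)$.
\end{itemize}
\end{Definition}

The exponent $5/2$ comes from the rescaled Sobolev inequality
\begin{equation}\label{Sobolev}
\|f\|_{L^\infty}+\delta\|\partial f\|_{L^\infty}\lesssim\delta^{-3/2}|f|_{3,\delta}.
\end{equation}

\section{Stability}\label{S.stability}

All our positive results follow from the next estimate. With $\ell=0$ it gives uniqueness. With $\delta=1$ and $\bar U=U_\infty$ it gives uniform bounds. With small $\delta$ it controls perturbations at small scales.

\begin{Proposition}[Stability]\label{P.stability}
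Let $\ell=0$ or $\ell\geq3$, and let $K\geq2$ and $M_0,M\geq1$. There exist $C^{(0)}=C^{(0)}(\ell,K,M_0)\geq1$ and $C=C(\ell,K,M)$ with the following property.

Let $\eps,\delta\in(0,1]$ and $0\leq\gamma\leq1/(2K)$. Let $U,\bar U$ be smooth solutions to~\eqref{EM} on $[t_0,t_1]$ with forces $r,\bar r$. If $\ell=\gamma=0$, they may instead be associated with $X^3$-solutions. Assume that $U$ takes its values in $\Omega_K$, and that the pair is $(\ell,\delta,M)$-admissible at all times and $(\ell,\delta,M_0)$-admissible at $t_0$. Then
\[|U-\bar U|_{\ell,\delta}(t)\leq e^{C(t-t_0)}\Big(C^{(0)}|U-\bar U|_{\ell,\delta}(t_0)+C\int_{t_0}^t|r-\bar r|_{\ell,\delta}\Big).\]
\end{Proposition}

We first estimate the linearized system in $L^2$. We then show that suitable modifications of the derivatives of $U-\bar U$ solve it with bounded sources.

\subsection{General estimates}

Given $(n_\pm,u_\pm,B)$, we set $D_a=\partial_t+u_a\cdot\nabla$ and $h_a'=h_a'(n_a)$, and consider
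\begin{subequations}\label{lin}
\begin{align}
&\partial_t\dot n_a+\dv(n_a\dot u_a+\dot n_au_a)=0,\label{lin.a}\\
&m_aD_a\dot u_a+h_a'\nabla\dot n_a=\tfrac{q_a}\eps\big(\dot E+u_a\times\dot B+\dot u_a\times B\big)+f_a,\label{lin.b}\\
&\gamma^2\partial_t\dot E-\curl\dot B=-\tfrac1\eps\textstyle\sum_aq_a(n_a\dot u_a+\dot n_au_a)+\gamma g_1,\quad \gamma^2\dv\dot E=\tfrac1\eps\sum_aq_a\dot n_a+\gamma g_2,\label{lin.c}\\
&\partial_t\dot B+\curl\dot E=g_3,\qquad\dv\dot B=0.\label{lin.d}
\end{align}
\end{subequations}
Dots denote the unknowns of this linear system, not time derivatives. Let
\[N:=\|(\dot n_\pm,\dot u_\pm,\gamma\dot E,\dot B)\|_{L^2},\qquad R:=\|(f_\pm,g_1,g_2,g_3)\|_{L^2}.\]

\begin{Lemma}\label{L.linear}
Let $\eps\in(0,1]$ and $0\leq\gamma\leq1/(2K)$. Assume that the coefficients satisfy~\eqref{Omega} and
\[|\partial(n_\pm,u_\pm)|\leq M,\qquad|u_+-u_-|\leq M\eps.\]
Consider a solution to~\eqref{lin} with all components in $L^\infty H^1$ and $\partial_t(\dot n_\pm,\dot u_\pm,\gamma\dot E,\dot B)\in L^\infty L^2$. Then
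\[N(t)\leq C(K)\,N(t_0)+C(K,M)\int_{t_0}^t(N+R).\]
\end{Lemma}

\begin{proof}
Constants in $\cO(\cdot)$ depend on $K$ and $M$. For functions of $x$, this notation refers to the $L^2$ norm. We introduce the frame velocity and the relative velocities
\[u_*:=\frac{c_-u_++c_+u_-}{c_++c_-},\qquad\tilde u_a:=u_a-u_*=\frac{q_ac_a}{c_++c_-}(u_+-u_-),\]
where $c_a=c_a(n_a)$. They are Lipschitz in $(t,x)$, and
\begin{equation}\label{frame}
\gamma|u_*|\leq\tfrac12,\qquad|\tilde u_a|\leq\big(1-\tfrac1K\big)c_a,\qquad|\tilde u_a|\leq M\eps.
\end{equation}
For a vector field $z$ we set $\mathsf T(z)=z\otimes z-\frac12|z|^2\Id$, so that
\begin{equation}\label{stress}
\dv\mathsf T(z)=(\dv z)z+(\curl z)\times z.
\end{equation}

\smallskip\noindent\textbf{Energy estimate.} Let
\[\cE_0:=\frac12\int\Big(\sum_a\big(h_a'\dot n_a^2+m_an_a|\dot u_a|^2\big)+\gamma^2|\dot E|^2+|\dot B|^2-2\gamma^2u_*\cdot(\dot E\times\dot B)\Big).\]
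We test~\eqref{lin.a} against $h_a'\dot n_a$ and~\eqref{lin.b} against $n_a\dot u_a$. After integration by parts, the time derivative of the fluid part of $\cE_0$ is
\begin{equation}\label{fluid}
\sum_a\frac{q_a}\eps\int n_a\dot u_a\cdot(\dot E+u_a\times\dot B)+\cO(N^2+NR).
\end{equation}
For the fields, \eqref{stress} and $\dv\dot B=0$ give the identity
\begin{multline*}
(\dot E+u_*\times\dot B)\cdot\big(\gamma^2\partial_t\dot E+\gamma^2u_*\dv\dot E-\curl\dot B\big)+(\dot B-\gamma^2u_*\times\dot E)\cdot\big(\partial_t\dot B+\curl\dot E\big)\\
=\tfrac12\partial_t\big(\gamma^2|\dot E|^2+|\dot B|^2\big)-\gamma^2u_*\cdot\partial_t(\dot E\times\dot B)+\dv(\dot E\times\dot B)+u_*\cdot\dv\big(\gamma^2\mathsf T(\dot E)+\mathsf T(\dot B)\big).
\end{multline*}
By~\eqref{lin.c},
\[\gamma^2\partial_t\dot E+\gamma^2u_*\dv\dot E-\curl\dot B=-\frac1\eps\sum_aq_a(n_a\dot u_a+\dot n_a\tilde u_a)+\gamma(g_1+g_2u_*).\]
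Hence the time derivative of the field part of $\cE_0$ is
\[-\sum_a\frac{q_a}\eps\int(n_a\dot u_a+\dot n_a\tilde u_a)\cdot(\dot E+u_*\times\dot B)+\cO(N^2+NR).\]
Adding~\eqref{fluid} and using $|\tilde u_a|\leq M\eps$, we obtain
\begin{equation}\label{E0}
\ddt\cE_0=-\sum_a\frac{q_a}\eps\int\dot n_a\,\tilde u_a\cdot\dot E+\cO(N^2+NR).
\end{equation}
The sum is not bounded by $N^2$, because $N$ only controls $\gamma\dot E$. We shall write it as a time derivative, up to bounded terms.

\smallskip\noindent\textbf{Correction of the energy.} Let $\theta\in(0,1]$, to be chosen below in terms of $K$ and $M$. Set $\eta=\theta\eps$ and
\[Y:=(\Id+\eta^2\curl\curl)^{-1},\qquad\text{with symbol}\quad\frac{\Id+\eta^2\xi\otimes\xi}{1+\eta^2|\xi|^2}.\]
Then $Y\nabla f=\nabla f$ and $\dv Yz=\dv z$. The operators $Y$, $\eta Y\curl$ and $\eta^2\partial_{x_l}Y\curl$ have norm at most one on $L^2$. We define
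\[z_a:=Y\big(m_a\dot u_a-q_a\theta^2\eps\,\curl\dot B\big).\]
These fields satisfy
\begin{equation}\label{z}
z_a=\cO(N),\qquad\curl z_a=\cO(N/\eps),\qquad D_a\dot n_a+\frac{n_a}{m_a}\dv z_a=\cO(N),
\end{equation}
where the last relation follows from~\eqref{lin.a}.

Apply $Y$ to~\eqref{lin.b}. The commutator $[Y,u_a\cdot\nabla]$ is bounded on $L^2$ by Lemma~\ref{L.commutator}. Since $Y$ is the identity on gradients, $Y(h_a'\nabla\dot n_a)=h_a'\nabla\dot n_a+\cO(N)$. Therefore
\[D_a(m_aY\dot u_a)+h_a'\nabla\dot n_a=\frac{q_a}\eps Y\dot E+\cO\Big(\frac{N+R}\eps\Big).\]
By~\eqref{lin.d} and $\theta^2\eps=\eta^2/\eps$, we also have
\[D_a\big(-q_a\theta^2\eps\,Y\curl\dot B\big)=\frac{q_a}\eps\,\eta^2Y\curl\curl\dot E+\cO\Big(\frac{N+R}\eps\Big).\]
By the definition of $Y$, the sum of these two relations is
\[D_az_a+h_a'\nabla\dot n_a=\frac{q_a}\eps\dot E+\cO\Big(\frac{N+R}\eps\Big).\]
We test it against $\dot n_a\tilde u_a=\cO(\eps N)$. The term $\int h_a'\dot n_a\,\tilde u_a\cdot\nabla\dot n_a$ is $\cO(N^2)$ after integration by parts. In the term containing $D_az_a$, we move $D_a$ onto $\dot n_a\tilde u_a$ and use~\eqref{z}. This gives
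\[\frac{q_a}\eps\int\dot n_a\,\tilde u_a\cdot\dot E=\ddt\int\dot n_a\,\tilde u_a\cdot z_a+\frac1{m_a}\int n_a(\dv z_a)\,\tilde u_a\cdot z_a+\cO(N^2+NR).\]
By~\eqref{stress}, the last integral equals
\[-\int\nabla(n_a\tilde u_a):\mathsf T(z_a)-\int n_a\tilde u_a\cdot\big((\curl z_a)\times z_a\big).\]
Both terms are $\cO(N^2)$; for the second one we use $|\tilde u_a|\leq M\eps$ and~\eqref{z}. Together with~\eqref{E0}, this proves
\begin{equation}\label{E}
\ddt\cE=\cO(N^2+NR),\qquad\text{where}\quad\cE:=\cE_0+\sum_a\int\dot n_a\,\tilde u_a\cdot z_a.
\end{equation}

\smallskip\noindent\textbf{Coercivity.} In this step the constants $C$ do not depend on $\theta$. We have $m_ac_a=(h_a'm_an_a)^{1/2}$. By~\eqref{frame} and $\|z_a-m_aY\dot u_a\|_{L^2}\leq\theta N$,
\[\Big|\int\dot n_a\,\tilde u_a\cdot z_a\Big|\leq\big(1-\tfrac1K\big)\big\|\sqrt{h_a'}\,\dot n_a\big\|_{L^2}\big\|\sqrt{m_an_a}\,Y\dot u_a\big\|_{L^2}+C\theta N^2.\]
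By Lemma~\ref{L.commutator} and $\|Y\|\leq1$,
\[\|\sqrt{n_a}\,Y\dot u_a\|_{L^2}\leq\|\sqrt{n_a}\,\dot u_a\|_{L^2}+C\theta N.\]
Using also $\gamma|u_*|\leq\frac12$, we find
\[\cE\geq\frac1{2K}\sum_a\int\big(h_a'\dot n_a^2+m_an_a|\dot u_a|^2\big)+\frac14\|(\gamma\dot E,\dot B)\|_{L^2}^2-C(K,M)\,\theta N^2.\]
We fix $\theta=\theta(K,M)$ so small that $C(K)^{-1}N^2\leq\cE\leq C(K)N^2$. Then~\eqref{E} gives $\ddt\cE^{1/2}\leq C(K,M)(N+R)$, and the lemma follows by integration.
\end{proof}

\subsection{Application to stability estimates}

We now prove Proposition~\ref{P.stability}. Let $F=|U-\bar U|_{\ell,\delta}$ and fix $\alpha\in\NN^4$ with $|\alpha|\leq\ell$. If $f$ is an expression built from the first solution and $\bar f$ the same expression built from the second, we write
\[\dif{f}:=(\delta\partial)^\alpha(f-\bar f).\]
For a smooth function $\Phi$ and $l\in\{0,1,2,3\}$, Lemma~\ref{L.composition} states that
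\begin{equation}\label{Moser}
\dif{\Phi(U)}=\cO(F),\qquad\dif{\Phi(U)\partial_lU}=\Phi(U)\partial_l\dif U+\cO(F)
\end{equation}
in $L^2$. The constant at a given time depends only on the admissibility constant at that time. Define the remainder
\[\mathcal R[\Phi]:=\dif{\Phi(U)}-\Phi'(U)\dif U,\]
which is linear in $\Phi$. We have
\[\partial_l\mathcal R[\Phi]=\dif{\Phi'(U)\partial_lU}-\Phi'(U)\partial_l\dif U-\partial_l(\Phi'(U))\dif U.\]
Hence~\eqref{Moser} and (A1) show that the remainder gains one derivative:
\begin{equation}\label{remainder}
\mathcal R[\Phi]=\cO(F),\qquad\partial\mathcal R[\Phi]=\cO(F).
\end{equation}

\paragraph{Backward estimates.}
Solving the third line of~\eqref{EM} for the singular components gives
\begin{equation}\label{backward}
\frac{n_+-n_-}\eps=\gamma\dv(\gamma E),\qquad\frac{u_+-u_-}\eps=\frac{\curl B-\gamma\partial_t(\gamma E)-\gamma u_-\dv(\gamma E)}{n_+}.
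\end{equation}
Let $s$ be any component of the left-hand sides. Then $s=\sum_l\Psi_l(U)\partial_lU$, where the $\Psi_l$ are smooth uniformly in $\eps$ and $\gamma$. The same formula holds for $\bar U$. In particular $s$ is bounded by (A1), so the coefficients $(n_\pm,u_\pm,B)$ satisfy the assumptions of Lemma~\ref{L.linear}.

Let $f$ be a component of $U$. By~\eqref{Moser}, both $\dif{sf}$ and $f\dif s$ are equal to $f\sum_l\Psi_l(U)\partial_l\dif U+\cO(F)$. Now $\eps sf$ is a quadratic polynomial in $U$, and therefore
\begin{equation}\label{gain}
\mathcal R[\eps sf]=\eps\big(\dif{sf}-f\dif s-s\dif f\big)=\cO(\eps F).
\end{equation}

\paragraph{Good unknowns.}
We set
\[\kappa_a:=\frac{\mathcal R[n_au_a]}{n_a},\qquad\zeta_a:=\mathcal R[u_a\times B]-\kappa_a\times B,\]
and
\[\dot n_a:=\dif{n_a},\qquad\dot u_a:=\dif{u_a}+\kappa_a,\qquad\dot E:=\dif E+\zeta_-,\qquad\dot B:=\dif B.\]
By~\eqref{remainder}, the functions $\kappa_a$, $\zeta_a$ and their first derivatives in $(t,x)$ are $\cO(F)$. By construction,
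\begin{equation}\label{exact}
\dif{n_au_a}=n_a\dot u_a+\dot n_au_a,\qquad\dif{E+u_a\times B}=\dot E+u_a\times\dot B+\dot u_a\times B+\zeta_a-\zeta_-.
\end{equation}
Moreover,
\begin{align*}
n_+(\kappa_+-\kappa_-)&=\mathcal R\big[n_+(u_+-u_-)+(n_+-n_-)u_-\big]-(n_+-n_-)\kappa_-,\\
\zeta_+-\zeta_-&=\mathcal R\big[(u_+-u_-)\times B\big]-(\kappa_+-\kappa_-)\times B.
\end{align*}
Thus~\eqref{backward} and~\eqref{gain} yield $\zeta_+-\zeta_-=\cO(\eps F)$.

Apply $\dif{\,\cdot\,}$ to~\eqref{EM}, and use~\eqref{exact} and~\eqref{Moser}. We find that the good unknowns solve~\eqref{lin} with
\[f_a=m_aD_a\kappa_a+\frac{q_a}\eps(\zeta_a-\zeta_-)+\dif{r_a}+\cO(F),\quad g_1=\gamma\partial_t\zeta_-,\quad g_2=\gamma\dv\zeta_-,\quad g_3=\curl\zeta_-.\]
Consequently $N+R\leq C(F+|r-\bar r|_{\ell,\delta})$.

\paragraph{Conclusion.}
Let $P=\|(\kappa_\pm,\zeta_-)\|_{L^2}$, so that $\|\dif U\|_{L^2}\leq N+P$. At time $t_0$ we have $N+P\leq C(\ell,M_0)F$. Since $\partial_t(\kappa_\pm,\zeta_-)=\cO(F)$, we have $P(t)\leq P(t_0)+C\int_{t_0}^tF$. We bound $N(t)$ by Lemma~\ref{L.linear} and sum over $\alpha$, which gives
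\[F(t)\leq C^{(0)}F(t_0)+C\int_{t_0}^t\big(F+|r-\bar r|_{\ell,\delta}\big).\]
Gr\"onwall's lemma completes the proof of Proposition~\ref{P.stability}.\qed

\section{Well-posedness; proof of Theorem~\ref{T.WP}}\label{S.WP}

For $\gamma>0$, the evolution equations in~\eqref{EM} form a symmetrizable hyperbolic system, and they propagate the constraints. We use the standard theory of such systems~\cite[Chapter~10]{BS}. Smooth data with $\inf n_\pm>0$ and a smooth force launch a unique smooth solution. It can be continued as long as its $W^{1,\infty}$ norm stays bounded and the densities stay away from zero. We first show that its lifespan is uniform when three time derivatives are initially bounded.

\begin{Proposition}\label{P.uniform}
Let $K\geq2$ and $C_0>0$. There exists $T\in(0,1]$ with the following property for all $\eps\in(0,1]$ and $0<\gamma\leq1/(4K)$. Let $U$ be the solution to~\eqref{EM} with a smooth force and smooth data taking values in $\Omega_K$. Set
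\[A_k:=|U-U_\infty|_{k,1}(0)+\sup_{[0,1]}|r|_{k,1},\]
and assume that $A_3\leq C_0$. Then $U$ exists on $[0,T]$, takes its values in $\Omega_{2K}$, and for all $k\geq3$,
\[\sup_{[0,T]}|U-U_\infty|_{k,1}\leq C(k,K,C_0,A_{k'})\,A_k.\]
\end{Proposition}

\begin{proof}
We apply Proposition~\ref{P.stability} with $\ell=3$, $\delta=1$, $\bar U=U_\infty$, and $2K$ in place of $K$. By~\eqref{Sobolev}, the constant $M_0$ depends only on $K$ and $C_0$, and hence so does $C^{(0)}$. As long as $U$ stays in $\Omega_{2K}$ and $|U-U_\infty|_{3,1}\leq4C^{(0)}C_0$, the pair is admissible with some $M=M(K,C_0)$. On such a time interval,
\[|U-U_\infty|_{3,1}(t)\leq e^{Ct}(C^{(0)}+Ct)A_3,\qquad\|U(t)-U(0)\|_{L^\infty}\leq Ct.\]
If $T=T(K,C_0)$ is small, both conditions are strictly improved for $t\leq T$. By continuity and the continuation criterion, they hold on $[0,T]$. The bounds for $k\geq4$ follow by induction from Proposition~\ref{P.stability} with $\ell=k$, because (A3) only involves the norm of order $k-1$.
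\end{proof}

We now prepare data to which this proposition applies.

\begin{Lemma}[Formal solution]\label{L.jets}
Let $V_0$ be smooth, with $\dv B_0=0$ and $\rho_0\geq1/K$. System~\eqref{EM} with $\gamma=0$ has a solution $(Z,E^0)$ in the sense of formal power series in $t$, with the data associated with $V_0$. The coefficients of $(Z-Z_\infty,E^0)$ are in $H^\infty$. For all $k\geq3$, uniformly in $\eps\in(0,1]$,
\[|Z-Z_\infty|_{k,1}(0)\leq C\big(k,K,\|V_0-V_\infty\|_{X^{k'}}\big)\,\|V_0-V_\infty\|_{X^k}.\]
\end{Lemma}

\begin{proof}
We look for $E^0=-u_-\times B+\eps G$ and consider
\begin{equation}\label{evol}
\begin{gathered}
\partial_t\rho=-\dv(\rho u_-),\qquad\partial_tB=\curl(u_-\times B)-\eps\curl G,\\
m_-D_-u_-=-\nabla h_-(\rho)-G,\qquad m_+D_+u_+=-\nabla h_+(\rho)+G+\tfrac1\rho(\curl B)\times B.
\end{gathered}
\end{equation}
Under~\eqref{evol}, the condition $\partial_t\big(\rho(u_+-u_-)-\eps\curl B\big)=0$ takes the form
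\begin{equation}\label{elliptic}
\frac\rho{m_+m_-}G+\eps^2\curl\curl G=\Phi_1(Z)\nabla Z+\eps\curl\big(\Phi_2(Z)\nabla Z\big).
\end{equation}
Here $\Phi_2(Z)\nabla Z=\curl(u_-\times B)$, and $\Phi_1$ is smooth and independent of $\eps$. The relation $\rho(u_+-u_-)=\eps\curl B$ holds at $t=0$. Hence any formal solution to~\eqref{evol}--\eqref{elliptic} satisfies it, and solves~\eqref{EM} with $\gamma=0$.

By the Lax--Milgram theorem, the equation $\frac{\rho_0}{m_+m_-}G+\eps^2\curl\curl G=f+\eps\curl g$ has a unique solution, and
\begin{equation}\label{LM}
\|(G,\eps\curl G)\|_{L^2}\leq C(K)\|(f,g)\|_{L^2}.
\end{equation}
Difference quotients show that $G\in H^\infty$ if $f,g\in H^\infty$. So~\eqref{elliptic} and~\eqref{evol} determine the Taylor coefficients of $G$ and $Z$ in turn.

To estimate them, fix $j\in\NN$ and restrict all sums to multi-indices with at most $j$ time derivatives. At $t=0$, set
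\[a_l:=\sum_{|\alpha|\leq l}\|\partial^\alpha(Z-Z_\infty)\|_{L^2},\qquad b_l:=\sum_{|\alpha|\leq l}\|\partial^\alpha(G,\eps\curl G)\|_{L^2},\qquad b_{-1}:=0.\]
Apply $\partial^\alpha$ to~\eqref{elliptic}, with $|\alpha|\leq l$. By the product estimate~\eqref{product}, any term $\partial^\alpha(\Phi(Z)\nabla Z)$ is bounded in $L^2$ by $C(a_{\max(3,l)})\,a_{\max(3,l+1)}$. The commutator $[\partial^\alpha,\rho]G$ is a sum of terms $\partial^\beta\rho\,\partial^{\alpha-\beta}G$ with $\beta\neq0$. We bound them in $L^\infty\times L^2$ if $|\beta|=1$, and in $L^4\times L^4$ otherwise. Each is at most $Ca_{\max(3,l+1)}b_{l-1}$. By~\eqref{LM},
\[b_l\leq C(a_{\max(3,l)})\,a_{\max(3,l+1)}\,(1+b_{l-1}).\]
Induction on $l$ gives $b_{k-1}\leq C(a_{k'})a_k$ for every $k\geq3$. By~\eqref{evol}, the quantity $a_k$ formed with $j+1$ time derivatives is then also at most $C(a_{k'})a_k$. Induction on $j$ concludes the proof.
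\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.WP}]
We use the splitting~\eqref{split}. By Lemma~\ref{L.twofluid}, the state associated with $V_0$ lies in $\Omega_{K_1}$ for some $K_1=K_1(K,C_0)$. The system is invariant under $(t,u_\pm,B)\mapsto(-t,-u_\pm,-B)$, so we only consider positive times.

\smallskip\noindent\textbf{Uniqueness.} Let $V,\bar V$ be $X^3$-solutions, and suppose that the state associated with $V$ stays in $\Omega_{K_2}$ for some $K_2$. Proposition~\ref{P.stability} with $\ell=\gamma=0$ gives
\begin{equation}\label{Lip}
\|V-\bar V\|_{L^\infty X^0}\leq C\|(V-\bar V)(0)\|_{X^0}.
\end{equation}
The solutions constructed below have this property. This will prove both uniqueness and the Lipschitz bound.

\smallskip\noindent\textbf{Smooth data.} Fix $\eps$, a smooth datum $V_0$ and $k\geq3$. We lift the formal solution of Lemma~\ref{L.jets} by~\eqref{lift}. This gives a formal solution $\bar U$ of~\eqref{EM}, with a formal force $\bar r$ whose coefficients are $\cO(\gamma^2)$ in $H^\infty$. Let $r$ be the Taylor polynomial of $\bar r$ of degree $k$. Let $U$ be the true solution to~\eqref{EM} with force $r$ and data $\bar U(0)$.

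Since $\gamma>0$, the equations determine all time derivatives at $t=0$. Those of $U$ and $\bar U$ therefore agree up to order $k$. It follows that, for $3\leq l\leq k$,
\[A_l\longrightarrow|Z-Z_\infty|_{l,1}(0)\quad\text{as }\gamma\to0,\]
where $\rho$ is counted twice on the right. For small $\gamma$ the data also lie in $\Omega_{2K_1}$. By Lemma~\ref{L.jets}, Proposition~\ref{P.uniform} applies on an interval $[0,T]$ with $T=T(K,C_0)$.

Thus $U-U_\infty$ is bounded in $L^\infty H^3\cap W^{1,\infty}H^2$ as $\gamma\to0$. The electron momentum equation shows that $E$ is bounded in $L^\infty H^2$. Along a subsequence, $U$ converges in $C([0,T];H^2_{\rm loc})$ by Ascoli's theorem, and $E$ converges weakly-$*$. The equations are linear in $E$, so the limit solves~\eqref{EM} with $\gamma=0$ and $r=0$. It takes its values in $\Omega_{4K_1}$ and satisfies
\begin{equation}\label{spacetime}
\sup_{[0,T]}|Z-Z_\infty|_{k,1}\leq C\big(k,K,C_0,\|V_0-V_\infty\|_{X^{k'}}\big)\,\|V_0-V_\infty\|_{X^k}.
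\end{equation}
By~\eqref{Lip} the limit does not depend on $k$. It is therefore smooth, and Lemma~\ref{L.twofluid} provides a solution to~\eqref{XMHD} satisfying~\eqref{tame} for all $k$.

\smallskip\noindent\textbf{General data.} We use frequency envelopes, as in~\cite{IT}. Let $S_j$ be the Fourier projection onto $\{|\xi|\leq2^j\}$, and set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. For $W_0=V_0-V_\infty\in X^k$, let
\[e_j:=\sum_{l\leq j}2^{l-j}\|\Delta_lW_0\|_{X^k}.\]
The map $W_0\mapsto(e_j)$ is continuous from $X^k$ to $\ell^2$.

For $j\geq j_0(K,C_0)$, the smooth data $V_\infty+S_jW_0$ satisfy~\eqref{subsonic} with $2K$ in place of $K$. They launch solutions $V^j$ on a common interval $[0,T]$. By~\eqref{Lip}, and by~\eqref{tame} at order $k+1$, we have for $j>j_0$
\[\|V^j-V^{j-1}\|_{L^\infty X^0}\lesssim2^{-jk}e_j,\qquad\|V^j-V^{j-1}\|_{L^\infty X^{k+1}}\lesssim2^je_j.\]
Hence $\|\Delta_l(V^j-V^{j-1})\|_{L^\infty X^k}\lesssim2^{-|l-j|}e_j$. By Young's inequality, $V^j-V_\infty$ converges in $C([0,T];X^k)$, and the limit $V$ of $V^j$ satisfies
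\[\|V-V^J\|_{L^\infty X^k}\lesssim\Big(\sum_{j>J}e_j^2\Big)^{1/2}.\]
This limit is an $X^k$-solution, it satisfies~\eqref{tame}, and its state stays in some $\Omega_{K_2}$.

Along a convergent sequence of data, the right-hand side above tends to zero uniformly as $J\to\infty$. For fixed $J$, the map $V_0\mapsto V^J$ is continuous into $C([0,T];X^k)$, by interpolation between~\eqref{Lip} and the $X^{k+1}$ bound. So $V_0\mapsto V$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.MHD}]
For small $\eps$, Theorem~\ref{T.WP} applies with fixed $K$ and $C_0$. Both $V^\eps-V_\infty$ and $\eps w^\eps$ are then bounded in $L^\infty H^3\cap W^{1,\infty}H^2$, and $w^\eps$ is bounded in $L^\infty H^2$. Hence $d_e^2(w\cdot\nabla)w$ and $E_{\rm O}+v\times B$ are $\cO(\eps)$ in $L^\infty H^2$. So $V^\eps$ solves the ideal system up to an error $\cO(\eps)$ in $L^\infty L^2$. For divergence-free $B$ that system is symmetrizable, and its $L^2$ energy estimate gives $\|V^\eps-V^{\eps'}\|_{L^\infty L^2}\lesssim\eps+\eps'$. The family converges at the stated rate, and its limit solves the ideal system.
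\end{proof}

\section{The case of supersonic currents; proof of Theorem~\ref{T.ill}}\label{S.ill}

Let $V$ be an $X^k$-solution on $[0,T]$. We derive a condition on its data, and then show that it fails generically. In this section, constants may depend on $V$ and $\eps$.

\paragraph{The equation for the density.}
Let $D=\partial_t+v\cdot\nabla$, $\varphi=\ln\rho$ and $\psi=-\dv v$. Since $\dv(\rho w)=0$, we have $\dv w=-w\cdot\nabla\varphi$. The mass equation and the divergence of the momentum equation give
\[D\varphi=\psi,\qquad D\psi=\mathsf A:\nabla^2\varphi+Q,\qquad\mathsf A:=c(\rho)^2\Id-d_e^2\,w\otimes w.\]
Here $Q$ consists of $-\dv(w\times B)$ and of terms quadratic in $\nabla(\varphi,v,w)$, so $Q\in L^\infty H^{k-1}$. By assumption there exist a unit vector $\xi$ and $\sigma>0$ such that $\xi\cdot\mathsf A(0,x_0)\xi=-\sigma^2$. We choose them in terms of $(\rho_0,B_0)$ only.

Let $f=(\xi\cdot\nabla)^{k-1}\psi$ and $g=\nabla(\xi\cdot\nabla)^{k-1}\varphi$. Both belong to $L^\infty L^2$. We use the standard estimate $\|[\partial_x^\beta,\mu]h\|_{L^2}\lesssim\|\nabla\mu\|_{H^{k-1}}\|h\|_{H^{|\beta|-1}}$, valid for $1\leq|\beta|\leq k$ and $k\geq3$. It yields
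\begin{equation}\label{first-order}
Df-\mathsf A:\nabla g\in L^\infty L^2,\qquad Dg-\nabla f\in L^\infty L^2,\qquad\curl g=0.
\end{equation}

\paragraph{Testing against wave packets.}
Fix a real function $\chi\in C_c^\infty(\RR^3)$ with $\|\chi\|_{L^2}=1$. For integers $\lambda\geq1$, let
\[\phi_\lambda(x):=\lambda^{3/4}\chi\big(\lambda^{1/2}(x-x_0)\big)e^{-\mathrm i\lambda\xi\cdot x},\qquad\langle h\rangle:=\int h\,\phi_\lambda.\]
We take $\lambda$ large and $0\leq t\leq\lambda^{-1/2}$. Let $\mu(t,x)$ be bounded and Lipschitz, and let $h\in L^2$. On the support of $\phi_\lambda$ we have $\mu=\mu(0,x_0)+\cO(\lambda^{-1/2})$. An integration by parts therefore gives
\begin{equation}\label{packet}
\langle\mu\,\partial_{x_l}h\rangle=\mathrm i\lambda\xi_l\,\mu(0,x_0)\langle h\rangle+\cO(\lambda^{1/2})\|h\|_{L^2}.
\end{equation}
Set $a(t)=\langle f\rangle$ and $b(t)=\xi\cdot\langle g\rangle$. These functions are bounded uniformly in $\lambda$. From $\curl g=0$ and~\eqref{packet} we get $\langle g\rangle=b\,\xi+\cO(\lambda^{-1/2})$. The coefficients $v$ and $\mathsf A$ are Lipschitz in $(t,x)$. With $\omega=v_0(x_0)\cdot\xi$, it follows from~\eqref{first-order} that
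\[a'+\mathrm i\lambda\omega a=-\mathrm i\lambda\sigma^2b+\cO(\lambda^{1/2}),\qquad b'+\mathrm i\lambda\omega b=\mathrm i\lambda a+\cO(\lambda^{1/2}).\]
Thus $y=a-\mathrm i\sigma b$ satisfies $y'=\lambda(\sigma-\mathrm i\omega)y+\cO(\lambda^{1/2})$. Integrating backward from $t=\lambda^{-1/2}$, we obtain
\[|y(0)|\lesssim e^{-\sigma\lambda^{1/2}}+\lambda^{-1/2}\lesssim\lambda^{-1/2}.\]

\paragraph{Conclusion.}
Let $L_\lambda v_0:=\langle(\xi\cdot\nabla)^{k-1}\dv v_0\rangle$. We have shown that a solution can exist only if
\begin{equation}\label{necessary}
\sup_\lambda\ \lambda^{1/2}\big|L_\lambda v_0+\mathrm i\sigma\langle(\xi\cdot\nabla)^k\ln\rho_0\rangle\big|<\infty.
\end{equation}
The set of $v_0\in H^k$ satisfying~\eqref{necessary} is either empty or a translate of the subspace
\[\mathcal V:=\{v\in H^k:\ \sup_\lambda\lambda^{1/2}|L_\lambda v|<\infty\}.\]
The fields $v_\lambda=\lambda^{-k}\,\overline{\phi_\lambda}\,\xi$ are bounded in $H^k$, and $|L_\lambda v_\lambda|\to1$. Considering their real and imaginary parts, we see that the functionals $\lambda^{1/2}L_\lambda$ are not uniformly bounded on real vector fields. By the Banach--Steinhaus theorem, $\mathcal V$ is meagre.\qed

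\section{Application to the two-fluid limit; proof of Theorem~\ref{T.limit}}\label{S.limit}

The splitting $p=p_++p_-$ is now the given one.

\paragraph{Proof of (i).}
We produce prepared data by switching off a force gradually. This device is used for balancing geophysical flows; see for instance~\cite{GMO}.

By Lemma~\ref{L.twofluid}, $V$ satisfies~\eqref{subsonic} at each time. By uniqueness, it coincides near each time with the solution constructed in Section~\ref{S.WP}. It thus extends to $[-\tau,T]$ for some $\tau>0$ independent of $\eps$, and~\eqref{spacetime} bounds $|Z-Z_\infty|_{k+5,1}$ on this interval. After decreasing $\tau$, we may assume that $U^0$ takes its values in $\Omega_{2K}$. The electron momentum equation bounds $|E^0|_{k+4,1}$. For small $\gamma$, the lift~\eqref{lift} therefore satisfies
\[\sup_{[-\tau,T]}\big(|\bar U-U^0|_{k+3,1}+|\bar r|_{k,1}\big)\leq C\gamma^2.\]
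In particular, $\bar U$ satisfies (A2) with $\ell=k$ and $\delta=1$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\leq-\tau/2$ and to $0$ for $t\geq0$. Let $U^\gamma$ solve~\eqref{EM} with force $\chi\bar r$ and data $\bar U(-\tau)$ at time $-\tau$. By uniqueness, $U^\gamma=\bar U$ on $[-\tau,-\tau/2]$, so $|U^\gamma-\bar U|_{k,1}(-\tau)=0$. As long as $U^\gamma$ stays in $\Omega_{4K}$ and $|U^\gamma-\bar U|_{k,1}\leq1$, Proposition~\ref{P.stability} gives
\[|U^\gamma-\bar U|_{k,1}\leq C\int_{-\tau}^T|(1-\chi)\bar r|_{k,1}\leq C\gamma^2.\]
For small $\gamma_0$ this strictly improves both conditions, so they hold up to time $T$. The force vanishes on $[0,T]$, and (i) follows.

\paragraph{Proof of (ii).}
Since $k\geq6$, the derivatives of $U^\gamma$ up to order four are bounded in $L^\infty$. By~\eqref{Sobolev}, there is $\eta_1>0$ with the following property. As long as $|U-U^\gamma|_{3,\delta}\leq\eta_1\delta^{5/2}$, the solution $U$ stays in $\Omega_{8K}$ and the pair $(U,U^\gamma)$ is $(3,\delta,M)$-admissible, with $M$ independent of $\eps$, $\gamma$ and $\delta$. On such an interval, Proposition~\ref{P.stability} gives
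\[|U-U^\gamma|_{3,\delta}(t)\leq C|U-U^\gamma|_{3,\delta}(0).\]
We take $\eta_0=\eta_1/(2C)$ and conclude by continuity and the continuation criterion.

\paragraph{Proof of (iii).}
For $\delta=\eps\gamma$, the evolution equations in~\eqref{EM} read
\[\delta\partial_tU=\Phi_1(U)\nabla U+\Phi_0(U),\]
where $\Phi_0$ and $\Phi_1$ are smooth uniformly in $\eps,\gamma\in(0,1]$. For $1\leq j\leq3$, it follows that $(\delta\partial_t)^jU|_{t=0}\in H^{3-j}$ is a Lipschitz function of $U(0)$ in a fixed $H^3$ neighborhood of $U^\gamma(0)$, with a uniform constant. Hence $|U-U^\gamma|_{3,\delta}(0)\lesssim\|(U-U^\gamma)(0)\|_{H^3}$, and (iii) holds after increasing $C$.\qed

\appendix

\section{Commutator and composition estimates}\label{S.tools}

We use the following theorem of Coifman and Meyer~\cite{CM}; see also~\cite[Chapter~VII]{Stein}. Let $P$ be a Fourier multiplier whose symbol satisfies $|\partial_\xi^\beta P(\xi)|\leq C_\beta(1+|\xi|)^{1-|\beta|}$ for all $\beta$. Then $\|[P,\mu]\|_{L^2\to L^2}\leq C_P\|\nabla\mu\|_{L^\infty}$ for every Lipschitz function $\mu$.

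\begin{Lemma}[Commutator]\label{L.commutator}
Let $\eta>0$ and $Y=(\Id+\eta^2\curl\curl)^{-1}$. With a constant independent of $\eta$,
\[\eta^{-1}\|[Y,\mu]\|_{L^2\to L^2}+\|[Y,\mu]\partial_{x_l}\|_{L^2\to L^2}\leq C\|\nabla\mu\|_{L^\infty}.\]
\end{Lemma}

\begin{proof}
For $\eta=1$, apply the theorem above to $Y$ and to $Y\partial_{x_l}$, and note that $[Y,\mu]\partial_{x_l}=[Y\partial_{x_l},\mu]-Y(\partial_{x_l}\mu)$. The general case follows by dilation.
\end{proof}

Next, let $\ell\geq3$ and $q\geq2$. Let $\beta_1,\dots,\beta_q\in\NN^4$ be nonzero, with $\sum_j|\beta_j|\leq\ell+1$. Then
\begin{equation}\label{product}
\Big\|\prod_{j=1}^q\partial^{\beta_j}g\Big\|_{L^2}\lesssim|g|_{\ell,1}\,|g|_{\ell',1}^{q-1}.
\end{equation}
To see this, order the factors so that $|\beta_1|\geq|\beta_2|\geq\dots$. If $|\beta_2|=1$, we put the first factor in $L^2$ and the others in $H^2\subset L^\infty$. Otherwise
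\[|\beta_1|\leq\ell-1,\qquad|\beta_2|\leq\lfloor\tfrac{\ell+1}2\rfloor\leq\ell'-1,\qquad|\beta_j|\leq\lfloor\tfrac{\ell+1}3\rfloor\leq\ell'-2\quad(j\geq3).\]
We then put the first two factors in $H^1\subset L^4$ and the others in $H^2\subset L^\infty$. Only embeddings in $x$ are used, so the right-hand side needs no time derivative of higher order than those on the left.

\begin{Lemma}[Composition]\label{L.composition}
Let $\Phi$ be smooth on $\{n_\pm>0\}$, and let $(U,\bar U)$ be $(\ell,\delta,M)$-admissible at some time. For $|\alpha|\leq\ell$ we have, at that time,
\[\big\|\dif{\Phi(U)}\big\|_{L^2}+\big\|\dif{\Phi(U)\partial_lU}-\Phi(U)\partial_l\dif U\big\|_{L^2}\leq C(\Phi,\ell,M)\,|U-\bar U|_{\ell,\delta}.\]
\end{Lemma}

\begin{proof}
Let $g=U-\bar U$. By (A1), both states lie in a fixed convex compact subset of $\{n_\pm>0\}$. Hence $|\Phi^{(j)}(U)-\Phi^{(j)}(\bar U)|\lesssim|g|$ for each $j$. For $\ell=0$ the second expression equals $(\Phi(U)-\Phi(\bar U))\partial_l\bar U$, and the result follows.

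Let $\ell\geq3$, and replace each function $f(t,x)$ with $f(\delta t,\delta x)$. Conditions (A2) and (A3) become
\[\|\partial^\beta\bar U\|_{L^\infty}\leq M\delta\quad(1\leq|\beta|\leq\ell+1),\qquad|g|_{\ell',1}\leq M\delta.\]
For the second expression we must show that
\[\big\|\partial^\alpha\big(\Phi(U)\partial_lU-\Phi(\bar U)\partial_l\bar U\big)-\Phi(U)\partial_l\partial^\alpha g\big\|_{L^2}\lesssim\delta\,|g|_{\ell,1}.\]
By the chain rule, $\partial^\alpha(\Phi(U)\partial_lU)$ is a sum of terms. Each is a derivative of $\Phi$ at $U$, multiplied by derivatives of $U$ of positive orders adding up to $|\alpha|+1$. We substitute $U=\bar U+g$ in these differentiated factors. Apart from $\Phi(U)\partial_l\partial^\alpha g$, three kinds of terms appear.
\begin{itemize}
\item Terms with no factor from $g$ pair with those of $\partial^\alpha(\Phi(\bar U)\partial_l\bar U)$. Each difference is pointwise $\cO(\delta|g|)$.
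\item Terms with exactly one factor from $g$ also contain a derivative of $\bar U$, which is $\cO(\delta)$ in $L^\infty$. The factor from $g$ has order at most $\ell$.
\item Terms with at least two factors from $g$ are $\cO(\delta|g|_{\ell,1})$ in $L^2$ by~\eqref{product}.
\end{itemize}
This proves the claim. The same expansion applies to $\partial^\alpha(\Phi(U)-\Phi(\bar U))$, where the only additional term is $\Phi'(U)\partial^\alpha g=\cO(|g|_{\ell,1})$.
\end{proof}

\section{Notations}\label{S.notations}

Integrals without a specified domain and all Sobolev spaces are over $\RR^3$, and $H^\infty=\bigcap_kH^k$. We abbreviate $L^\infty(I;X)$ to $L^\infty X$, and similarly for $W^{1,\infty}$. The derivatives $\partial_l$, $0\leq l\leq3$, include $\partial_0=\partial_t$. We write $A\lesssim A'$ or $A=\cO(A')$ for $|A|\leq CA'$. The dependence of constants on $m_\pm$, $p_\pm$ and $B_\infty$ is never displayed.

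\begin{thebibliography}{99}

\bibitem{Alinhac} S.~Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations} 14 (1989).

\bibitem{BS} S.~Benzoni-Gavage and D.~Serre. \emph{Multidimensional Hyperbolic Partial Differential Equations}. Oxford University Press, 2007.

\bibitem{BC1} N.~Besse and C.~Cheverry. The equations of extended magnetohydrodynamics. arXiv:2406.17356.

\bibitem{BC2} N.~Besse and C.~Cheverry. The incompressible limit of the Euler--Maxwell two-fluid system. arXiv:2511.17159.

\bibitem{BC3} N.~Besse and C.~Cheverry. The fast limit model associated with the Euler--Maxwell-two-fluid system. arXiv:2607.00749.

\bibitem{BK} G.~Browning and H.-O.~Kreiss. Problems with different time scales for nonlinear partial differential equations. \emph{SIAM J. Appl. Math.} 42 (1982).

\bibitem{Buneman} O.~Buneman. Dissipation of currents in ionized media. \emph{Phys. Rev.} 115 (1959).

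\bibitem{Burby} J.~W.~Burby. Magnetohydrodynamic motion of a two-fluid plasma. \emph{Phys. Plasmas} 24 (2017). arXiv:1705.02654.

\bibitem{CM} R.~Coifman and Y.~Meyer. Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires. \emph{Ann. Inst. Fourier} 28 (1978).

\bibitem{CG} S.~Cordier and E.~Grenier. Quasineutral limit of an Euler--Poisson system arising from plasma physics. \emph{Comm. Partial Differential Equations} 25 (2000).

\bibitem{DDM} V.~Duch\^ene, A.~Duran and K.~Msheik. Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems. arXiv:2606.01913.

\bibitem{GMO} G.~A.~Gottwald, H.~Mohamad and M.~Oliver. Optimal balance via adiabatic invariance of approximate slow manifolds. \emph{Multiscale Model. Simul.} 15 (2017).

\bibitem{IT} M.~Ifrim and D.~Tataru. Local well-posedness for quasi-linear problems: a primer. \emph{Bull. Amer. Math. Soc.} 60 (2023).

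\bibitem{JO} I.-J.~Jeong and S.-J.~Oh. On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions. \emph{Ann. PDE} 8 (2022).

\bibitem{JLLJ} Q.~Ju, H.~Li, Y.~Li and S.~Jiang. Quasi-neutral limit of the two-fluid Euler--Poisson system. \emph{Commun. Pure Appl. Anal.} 9 (2010).

\bibitem{Lust} R.~L\"ust. \"Uber die Ausbreitung von Wellen in einem Plasma. \emph{Fortschr. Phys.} 7 (1959).

\bibitem{Metivier} G.~M\'etivier. Remarks on the well-posedness of the nonlinear Cauchy problem. \emph{Contemp. Math.} 368 (2005).

\bibitem{PL} Y.-J.~Peng and C.~Liu. Global non-relativistic quasi-neutral limit for a two-fluid Euler--Maxwell system. \emph{J. Differential Equations} (2024).

\bibitem{Ripa} P.~Ripa. General stability conditions for zonal flows in a one-layer model on the $\beta$-plane or the sphere. \emph{J. Fluid Mech.} 126 (1983).

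\bibitem{Schochet} S.~Schochet. The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit. \emph{Comm. Math. Phys.} 104 (1986).

\bibitem{Shen} N.~Shen, Y.~Li, D.~I.~Pullin, R.~Samtaney and V.~Wheatley. On the magnetohydrodynamic limits of the ideal two-fluid plasma equations. \emph{Phys. Plasmas} 25 (2018).

\bibitem{Stein} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
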